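\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rch}{rch}
\DeclareMathOperator{\sdr}{sdr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Positive Reach in Hyperbolic Space and Conformal Growth}
\author{Claude}
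\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Riemannian manifolds of bounded geometry embed isometrically, with positive \emph{reach}, in a hyperbolic space of finite dimension. They are exactly those whose volume growth becomes polynomial, in a scale-invariant sense, after a conformal change of metric. For products of hyperbolic planes, the condition is that a net of the manifold be a subgraph of a product of bounded-degree trees. This answers both parts of a question of Petrunin. The argument splits the reach into a curvature term and a metric distortion term at a fixed scale, and controls them by separate constructions. It also yields a hyperbolic counterpart of the Krauthgamer--Lee embedding theorem.
\end{abstract}

\section{Introduction}

\subsection{Isometric Embeddings}

By Nash's theorem~\cite{Nash}, every smooth Riemannian manifold is a submanifold of some Euclidean space. The theorem does not say how much room there is around this submanifold. If the manifold is not compact, its image may bend more and more sharply, or distant sheets may come arbitrarily close to each other.

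Both phenomena are measured by the \emph{reach}~\cite{Federer}, the radius of the largest tubular neighborhood on which nearest points are unique. A lower bound on the reach is the usual regularity assumption of geometric inference~\cite{AKCMRW,ABL}. It is therefore natural to ask which intrinsic geometries are compatible with such a bound in a given ambient space. Following~\cite{Petrunin}, we call an embedding \emph{tubed} if its image is closed and has positive reach.

\subsection{Reach and Volume Growth}

For Euclidean targets the answer is known. Petrunin~\cite{Petrunin} proved that a manifold of bounded geometry has a tubed isometric embedding in some $\R^N$ if and only if its balls have uniformly polynomial volume growth. Bounded geometry here includes bounds on the derivatives of the curvature. For the failure of Euclidean embedding results under a curvature bound alone, see~\cite{Cheng}.

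Hyperbolic targets have room for exponential growth, and the closing question of~\cite{Petrunin} concerns them. It asks for a necessary and sufficient condition for a manifold of bounded geometry to have a tubed isometric embedding in
\begin{center}
(1) a hyperbolic space $\Hy^N$, \qquad (2) a product $(\Hy^2)^N$ of hyperbolic planes,
\end{center}
for $N$ large enough. The following partial answers are given there.
\begin{itemize}
\item[--] Uniformly polynomial growth is sufficient in both cases, since horospheres and maximal flats are Euclidean. It is not necessary, as $\Hy^2$ shows.
\item[--] The manifold $\Hy^2\times\R$ has no tubed isometric embedding in any $\Hy^N$, by an argument of Hume and Sisto~\cite{HS}. No bound on the volume growth of balls can thus characterize case (1).
\item[--] Finite asymptotic dimension is necessary in case (2).
\end{itemize}

\subsection{Regular Maps}

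The discrete analogue of a tubed embedding is a \emph{regular map}: a Lipschitz map from a graph that sends boundedly many vertices into each unit ball~\cite{BST}. Three lines of work on such maps are close to ours.
\begin{itemize}
\item[--] Krauthgamer and Lee~\cite{KL} showed that graphs of uniformly polynomial growth are subgraphs of finite-dimensional grids (with diagonals). This is the global ingredient of Petrunin's theorem. See~\cite{BY} for refinements.
\item[--] Bonk and Schramm~\cite{BS} embedded Gromov hyperbolic spaces of bounded growth in $\Hy^N$, by applying Assouad's theorem~\cite{Assouad} to their boundary.
\item[--] Separation and Poincar\'e profiles give obstructions to regular maps into $\Hy^N$~\cite{BST,HMT}. In a related direction, Lee~\cite{Lee} showed that distributional limits of sphere packings carry conformal weights of polynomial volume growth.
\end{itemize}
These results give conditions that are either sufficient or necessary for hyperbolic targets. We know of no earlier condition that is both.

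\subsection{Contribution and Outline}

Our main result (Theorem~\ref{thm:main}) is that a manifold $(M,g)$ of bounded geometry has a tubed isometric embedding in some $\Hy^N$ if and only if there are a function $\omega>0$ with $\log\omega$ Lipschitz, and constants $C,D$, such that
\begin{equation}\label{eq:growth}
\vol_g\bigl\{y\in M \bigm| \omega(y)\geq\omega(x),\ \dd_\omega(x,y)\leq L\,\omega(x)\bigr\}\leq C L^D
\quad\text{for all } x\in M,\ L\geq1 .
\end{equation}
Here $\dd_\omega$ is the length distance of $\omega^2g$. The choice $\omega\equiv1$ gives the Euclidean criterion. Case (2) is answered by a combinatorial criterion (Theorem~\ref{thm:product}).

Our criterion for positive reach is stated in terms adapted from the work of Aamari, Berenfeld and Levrard~\cite{ABL} on reach estimation. They treat the curvature separately, and replace the remaining, global part of the reach by a comparison of arcs and chords \emph{at a fixed scale $\delta>0$}. The resulting \emph{spherical distortion radius} depends on distances only, and survives perturbations that destroy the curvature. We use a similar decoupling to construct submanifolds instead of estimating them. There are three steps.
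\begin{itemize}
\item[(Section~\ref{sec:reach})] We adapt the spherical distortion radius to curved ambient spaces. Below the curvature scale it coincides with the reach.
\item[(Section~\ref{sec:growth})] We show that \eqref{eq:growth} is equivalent to the existence of a regular map into a hyperbolic space. This rests on a new embedding theorem for weighted metric spaces, which need not be doubling.
\item[(Section~\ref{sec:tubed})] We turn a regular map into a smooth, strictly short map of positive spherical distortion radius. We then make it isometric by a Nash correction, which cannot decrease this radius.
\end{itemize}
The longer proofs are collected in three appendices.

\subsection{General Notation}

We write $a\wedge b$ for $\min\{a,b\}$, $\dd_X$ for the distance of a space $X$, and $\ball(x,r)$ for closed balls. The metric tensor induced by a map $f$ is denoted by $\mathsf g_f$. Constants $c,C>0$ may change between occurrences. They may depend on the manifold and on the maps under consideration, but never on points or radii.

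\section{Geometric Model}\label{sec:model}

We first fix the manifolds, their discretization and the targets.

\begin{definition}
A smooth, complete, connected Riemannian manifold $(M,g)$ has \emph{bounded geometry} if $\inj(M)>0$ and each covariant derivative of its curvature tensor, including the one of order zero, is bounded. A map $M\to\R^b$ is \emph{uniformly smooth} if each of its covariant derivatives of order $k\geq1$ is bounded.
\end{definition}

From now on $M$ has bounded geometry and dimension $n$. Set $r_0:=(\inj(M)\wedge1)/20$, and let $V\subset M$ be a maximal set of points at mutual distances at least $r_0$. The \emph{net graph} $\Gamma$ has vertex set $V$, and joins distinct points at distance at most $4r_0$. We use the following standard facts (see~\cite{Petrunin}).
\begin{itemize}
\item[--] The graph $\Gamma$ is connected, has bounded degree, and is quasi-isometric to $M$.
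\item[--] The balls $\ball(v,r_0)$, $v\in V$, cover $M$, and the balls $\ball(v,r_0/3)$ are disjoint. All have volume between $c$ and $C$. Normal charts of radius $3r_0$ are uniformly bi-Lipschitz.
\item[--] There is a partition of unity $(\chi_v)_{v\in V}$, with $\chi_v$ supported in $\ball(v,2r_0)$, whose derivatives of each order are bounded independently of $v$.
\end{itemize}

We write $\Hy^N$, $N\geq2$, as $\R\times\R^{N-1}$ with the metric $\dd t^2+e^{-2t}|\dd p|^2$. If $(t,p)$ and $(t',p')$ are at distance $\ell$, then
\begin{equation}\label{eq:hyp}
|t-t'|\leq\ell,\qquad |p-p'|\leq \ell e^{\ell}e^{t},\qquad \ell\leq|t-t'|+e^{-t}|p-p'| .
\end{equation}
A \emph{model space} is a space $X=\Hy^N$ or $X=(\Hy^2)^N$. It is homogeneous and simply connected, with sectional curvatures in $[-1,0]$.

\begin{definition}
A map $F:V\to X$ is \emph{regular} if $\dd_X(F(u),F(v))\leq C$ for all adjacent $u,v$, and the preimage of each unit ball has at most $C$ points.
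\end{definition}

By homogeneity, unit balls may be replaced by balls of any fixed radius. A map at bounded distance from a regular map is thus regular. The only deep analytic input that we need is the following uniform version of Nash's theorem.

\begin{theorem}[{\cite[``Uniform Nash's construction'' and ``Proof assembling'']{Petrunin}}]\label{thm:nash}
Let $g'$ be a smooth metric on $M$ such that $cg\leq g'\leq Cg$ and each $g$-covariant derivative of $g'$ is bounded. Then there are an integer $b$ and a uniformly smooth map $G:M\to\R^b$ with $\mathsf g_G=g'$.
\end{theorem}

One may also require $|G|\equiv1$. To do so, compose $G$ with the local isometry
$y\mapsto b^{-1/2}\bigl(\cos(\sqrt b\,y_l),\sin(\sqrt b\,y_l)\bigr)_{l\leq b}$
from $\R^b$ to the unit sphere of $\R^{2b}$.

\section{Local and Global Reach}\label{sec:reach}

\subsection{Curvature Radius and Spherical Distortion Radius}

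Let $f:M\to X$ be a smooth isometric immersion in a model space. If $f$ is an embedding with closed image, we let $\rch(f)$ be the supremum of the radii $r$ such that every point at distance less than $r$ from $f(M)$ has a unique nearest point on $f(M)$. Otherwise we set $\rch(f):=0$. Thus $f$ is tubed if and only if $\rch(f)>0$. The local part of the reach is governed by the \emph{curvature radius}
\[
R_\ell(f):=\Bigl(\sup_{|w|=1}|\II(w,w)|\Bigr)^{-1},
\]
where $\II$ is the second fundamental form.

In Euclidean space, the reach is determined by the curvature and by bottlenecks~\cite{AKCMRW}. It is also the largest $r$ for which shortest paths are no longer than circular arcs of radius $r$ with the same chord~\cite{BLW}. The spherical distortion radius of~\cite{ABL} imposes this comparison only on pairs of points that are $\delta$-apart. We measure $\delta$ intrinsically, because our maps are not known in advance to be injective.

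\begin{definition}
For any map $f:M\to X$, write $|xy|_f:=\dd_X(f(x),f(y))$. For $\delta>0$, set
\[
\sdr_\delta(f):=\sup\Bigl\{r>0 \Bigm| \dd_M(x,y)\geq\delta \text{ and } |xy|_f<2r\ \Rightarrow\ \dd_M(x,y)\leq 2r\arcsin\frac{|xy|_f}{2r}\Bigr\},
\]
with the convention $\sup\emptyset=0$.
\end{definition}

\begin{proposition}\label{prp:sdr}
Let $f,f'$ be maps from $M$ to model spaces, and let $\delta>0$.
\begin{itemize}
\item[(i)] If $|xy|_f\leq|xy|_{f'}$ for all $x,y\in M$, then $\sdr_\delta(f)\leq\sdr_\delta(f')$.
\item[(ii)] We have $\ \sdr_\delta(f)\wedge\frac\delta\pi=\frac12\inf\{|xy|_f\mid \dd_M(x,y)\geq\delta\}\wedge\frac\delta\pi$.
\end{itemize}
\end{proposition}

\begin{proof}
The arc length $2r\arcsin(\ell/2r)$ increases with $\ell$ and decreases with $r$. This gives (i), and shows that the admissible radii form an interval. If $r\leq\delta/\pi$ and $\ell<2r$, this arc length is less than $\delta$. Such an $r$ is therefore admissible exactly when no pair with $\dd_M(x,y)\geq\delta$ has $|xy|_f<2r$. This gives (ii).
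\end{proof}

\subsection{Decoupling of the Reach}

The next result is the analogue, in model spaces, of the decomposition of the reach used in~\cite{ABL}.

\begin{theorem}\label{thm:reach}
Let $f:M\to X$ be a smooth isometric immersion.
\begin{itemize}
\item[(i)] If $\rch(f)>0$, then $R_\ell(f)\geq\tanh\rch(f)$.
\item[(ii)] If $0<\delta\leq R_\ell(f)$, then $\ \rch(f)\wedge\frac\delta8=\sdr_\delta(f)\wedge\frac\delta8$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:reach}. Hence $f$ is tubed if and only if its curvature is bounded and $\sdr_\delta(f)>0$ for small $\delta$. The second requirement involves no derivative of $f$, and it leaves a trace on the net.

\begin{corollary}\label{cor:necessary}
The restriction to $V$ of a tubed isometric embedding $f:M\to X$ is regular.
\end{corollary}

\begin{proof}
The map $f$ is $1$-Lipschitz. By Theorem~\ref{thm:reach}, $\delta:=r_0\wedge R_\ell(f)$ is positive and $\sdr_\delta(f)>0$. By Proposition~\ref{prp:sdr}(ii), the images of distinct points of $V$ are at distance at least $c$. A unit ball of $X$ contains boundedly many of them.
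\end{proof}

\section{Conformal Growth}\label{sec:growth}

\subsection{Motivation and Definition}

The hyperbolic metric becomes Euclidean after multiplication by $e^{2t}$. A submanifold of $\Hy^N$ inherits this conformal factor, together with a packing constraint at every scale. This suggests the following intrinsic notion.

\begin{definition}
The manifold $M$ has \emph{conformally polynomial growth}, with exponent $D\geq1$, if \eqref{eq:growth} holds for some $C$ and some $\omega:M\to(0,\infty)$ such that $\log\omega$ is Lipschitz on $(M,g)$.
\end{definition}

The metric $\omega^2g$ need not be complete, and its balls may have infinite $g$-volume. Only the points where $\omega$ is at least as large as at the center are counted.

\begin{example}
For $\omega\equiv1$, condition \eqref{eq:growth} is uniformly polynomial growth. For $M=\Hy^N$ and $\omega=e^t$, the distance $\dd_\omega$ is the Euclidean distance of the upper half-space. The volume in \eqref{eq:growth} is then at most
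$C(L\omega(x))^{N-1}\int_{\omega(x)}^\infty s^{-N}\dd s\leq CL^{N-1}$.
\end{example}

\subsection{An Embedding Theorem for Weighted Spaces}

We now work in a purely metric setting. Let $(Y,\rho)$ be a countable metric space with a weight $\omega:Y\to(0,\infty)$. We assume that for some $C_0,D\geq1$,
\begin{equation}\label{eq:count}
\#\{y\in Y\mid\rho(x,y)\leq R,\ \omega(y)\geq s\}\leq C_0(R/s)^D
\quad\text{for all }x\in Y,\ 0<s\leq R .
\end{equation}
Points of small weight can make $Y$ far from doubling, so Assouad's theorem does not apply. However, we only need to separate points up to the resolution given by their weights.

\begin{theorem}\label{thm:weighted}
Assume \eqref{eq:count}. Let $\alpha\in(0,1/2]$ and $m:=\lceil91D/\alpha\rceil$. There are constants $C,L_0\geq1$, depending only on $C_0,D,\alpha$, and a map $P:Y\to\R^m$ such that for all $u,v\in Y$:
\begin{itemize}
\item[(i)] $|P(u)-P(v)|\leq C\rho(u,v)^\alpha$;
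\item[(ii)] if $s:=\omega(u)\wedge\omega(v)$ and $\rho(u,v)\geq L_0s$, then $|P(u)-P(v)|\geq s^\alpha$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:weighted} is proved in Appendix~\ref{app:weighted}. As in~\cite{Assouad}, the map is a sum of functions over all dyadic scales. As in~\cite{KL}, these are random and are selected by the local lemma. The new difficulty is that one random function must serve points of all weights at once. We build it from random shifts, in the spirit of~\cite{MPX}, whose law depends on the weight.

\begin{corollary}\label{cor:S}
Let $S:=(\alpha\log\omega,P):Y\to\Hy^{m+1}$. For each $A>0$, the preimages under $S$ of balls of radius $A$ have bounded cardinality.
\end{corollary}

\begin{proof}
By \eqref{eq:hyp}, such a preimage is covered by boundedly many sets of the form
$\{y\mid s\leq\omega(y)<2s,\ |P(y)-p|\leq s^\alpha/3\}$.
By Theorem~\ref{thm:weighted}(ii), each of these has $\rho$-diameter at most $2L_0s$. By \eqref{eq:count}, it has at most $C_0(2L_0)^D$ points.
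\end{proof}

\subsection{Regular Maps into Hyperbolic Space}

Applying Corollary~\ref{cor:S} to the net $V$ gives one half of the following characterization. Both halves are proved in Appendix~\ref{app:regular}.

\begin{theorem}\label{thm:regular}
If $M$ has conformally polynomial growth with exponent $D$, then there is a regular map $V\to\Hy^N$ with $N=\lceil182D\rceil+1$. Conversely, if there is a regular map $V\to\Hy^N$, then $M$ has conformally polynomial growth with exponent $N-1$.
\end{theorem}

In particular, the best exponent in \eqref{eq:growth} determines the least dimension of a hyperbolic target for regular maps, up to a universal factor.

\section{Tubed Isometric Embeddings}\label{sec:tubed}

\subsection{From Regular Maps to Isometric Embeddings}

It remains to prove a converse to Corollary~\ref{cor:necessary}. In Euclidean space, a Lipschitz map is made short by a dilation. Model spaces have no dilations, and we use instead the freedom to take $\alpha$ small in Theorem~\ref{thm:weighted}. For products, it matters that $m$ only grows like $1/\alpha$.

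\begin{proposition}\label{prp:realize}
If $V$ has a regular map into a hyperbolic space, then $M$ has a tubed isometric embedding in a hyperbolic space, possibly of larger dimension. The same holds for products of hyperbolic planes.
\end{proposition}

The construction is given in Appendix~\ref{app:realize}.

\subsection{Hyperbolic Space}

Corollary~\ref{cor:necessary}, Theorem~\ref{thm:regular} and Proposition~\ref{prp:realize} together settle case (1).

\begin{theorem}\label{thm:main}
For a manifold $M$ of bounded geometry, the following are equivalent.
\begin{itemize}
\item[(i)] $M$ has a tubed isometric embedding in $\Hy^N$ for some $N$.
\item[(ii)] The net $V$ has a regular map into $\Hy^N$ for some $N$.
\item[(iii)] $M$ has conformally polynomial growth.
\end{itemize}
\end{theorem}

A regular map composed with a quasi-isometry between nets is regular. So (i) and (iii) are quasi-isometry invariants of manifolds of bounded geometry. Here are three classes of examples, verified in Appendix~\ref{app:examples}. None of them is restricted to polynomial growth.

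\begin{corollary}\label{cor:examples}
A manifold $(M,g)$ of bounded geometry has a tubed isometric embedding in some $\Hy^N$ in each of the following cases.
\begin{itemize}
\item[(a)] $M$ is Gromov hyperbolic.
\item[(b)] For some Lipschitz function $h$, every ball of radius $R$ of the metric $e^{2h}g$ has volume at most $CR^n$ for that metric.
\item[(c)] $M$ is a surface homeomorphic to an open subset of the sphere.
\end{itemize}
\end{corollary}

\subsection{Products of Hyperbolic Planes}

In the \emph{strong product} of finitely many graphs, two distinct tuples are adjacent when their coordinates are equal or adjacent in every factor. By~\cite{Petrunin,KL}, $M$ has a tubed isometric embedding in a Euclidean space exactly when $\Gamma$ is a subgraph of a strong product of paths. In case (2), paths are replaced by trees.

\begin{theorem}\label{thm:product}
For a manifold $M$ of bounded geometry, the following are equivalent.
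\begin{itemize}
\item[(i)] $M$ has a tubed isometric embedding in $(\Hy^2)^N$ for some $N$.
\item[(ii)] The net graph $\Gamma$ is isomorphic to a subgraph of the strong product of finitely many trees of bounded degree.
\end{itemize}
\end{theorem}

See Appendix~\ref{app:product} for the proof. The map $(t,p)\mapsto(t,p_l)_{l<N}$ from $\Hy^N$ to $(\Hy^2)^{N-1}$ preserves regularity, by \eqref{eq:hyp}. Case (2) thus contains case (1), and $\Hy^2\times\R$ shows that the inclusion is strict.

\section{Conclusion and Further Prospects}

Once the curvature is separated from the distortion at a fixed scale, the existence of a tubed isometric embedding becomes a question about a net. For hyperbolic space this question is decided by a single scalar function, the conformal factor in \eqref{eq:growth}.

For products of hyperbolic planes, our condition is necessary and sufficient but combinatorial. We do not have a description of it by volume growth. We have also made no attempt to minimize the dimension of the isometric embeddings: only the dimension of regular maps into $\Hy^N$ is determined up to a constant factor.

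\appendix

\section{Proofs of Section~\ref{sec:reach}}\label{app:reach}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
(i) Let $\nu$ be a unit normal vector at $f(x)$, and let $s<\rch(f)$. By~\cite[Proposition~1.4]{KaL}, a normal geodesic realizes the distance to a set of positive reach as long as it stays in the neighborhood where nearest points are unique. So the distance to $\exp(s\nu)$, restricted to $f(M)$, is minimal at $f(x)$. Since the curvature of $X$ is at least $-1$, the Hessian of this distance function at $f(x)$ is at most $\coth s$. The second-order condition at the minimum gives $\langle\II(w,w),\nu\rangle\leq\coth s$ for all unit tangent vectors $w$. Now let $s$ tend to $\rch(f)$.

(ii) Let $z\in X$, let $\gamma$ be a unit-speed geodesic of $M$, and set $u(t):=\frac12\dd_X(z,f(\gamma(t)))^2$. Since $X$ is simply connected and nonpositively curved, and $R_\ell(f)\geq\delta$,
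\begin{equation}\label{eq:convex}
u''(t)\geq1-\dd_X\bigl(z,f(\gamma(t))\bigr)/\delta .
\end{equation}

Assume first that $\theta:=\sdr_\delta(f)\wedge\delta/8$ is positive. By Proposition~\ref{prp:sdr}(ii), $|xy|_f<2\theta$ implies $\dd_M(x,y)<\delta$. If $f(x_k)$ converges, the points $x_k$ therefore stay in a bounded set, so $f$ is proper. Let $z$ be at distance $r<\theta$ from $f(M)$, and suppose that this distance is attained at two distinct points $x,y\in M$. Then $\dd_M(x,y)<\delta$. Along a shortest path from $x$ to $y$, the distance to $z$ is at most $r+\delta/2<\delta$. By \eqref{eq:convex}, $u$ is strictly convex there, which is incompatible with its being minimal at both ends. The case $r=0$ shows that $f$ is injective. So $f$ is an embedding with closed image, and $\rch(f)\geq\theta$.

Assume now that $\tau:=\rch(f)$ is positive. Let $\dd_M(x,y)\geq\delta$ and $\ell:=|xy|_f<2\tau$. The geodesic segment from $f(x)$ to $f(y)$ stays at distance less than $\tau$ from $f(M)$. Its nearest-point projection is a continuous path in $f(M)$, contained in $\ball(f(x),2\ell)$. This path contains a point $f(y')$ with $\dd_M(x,y')=\delta$. Apply \eqref{eq:convex} with $z=f(x)$ to a shortest path from $x$ to $y'$. We get $u''(t)\geq1-t/\delta$, hence $u(\delta)\geq\delta^2/3$ and $2\ell\geq|xy'|_f\geq\delta/2$. Every pair with $\dd_M(x,y)\geq\delta$ thus has $|xy|_f\geq2\tau\wedge\delta/4$. By Proposition~\ref{prp:sdr}(ii), $\sdr_\delta(f)\geq\tau\wedge\delta/8$.
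\end{proof}

\section{Proofs of Section~\ref{sec:growth}}

\subsection{Embedding of Weighted Spaces}\label{app:weighted}

In this subsection, constants depend only on $C_0$, $D$ and $\alpha$. Fix a point $o\in Y$. It is enough to treat finite sets $Y$. Indeed, \eqref{eq:count} passes to subsets. We may exhaust $Y$ by finite subsets containing $o$, normalize the corresponding maps by $P(o)=0$, and extract a pointwise limit using (i). Both conclusions pass to the limit.

Let $Y$ be finite. For $j\in\Z$, call $c\in Y$ a \emph{$j$-center} if $\omega(c)\leq2^j$, and set
\[
\lambda_{j,c}:=\bigl(2^j/\omega(c)\bigr)^{\alpha/6}\geq1 .
\]
For $1\leq i\leq m$, $j\in\Z$ and each $j$-center $c$, draw independent variables $\xi_{i,j,c}\in[0,1]$ with
\[
\Prob(\xi_{i,j,c}>y)=(1-y)^{\lambda_{j,c}},\qquad 0\leq y\leq1 .
\]
Define
\[
\varphi_{i,j}(x):=\max_c\bigl(\xi_{i,j,c}-2^{-j}\rho(x,c)\bigr)_+,
\qquad
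P_i(x):=\sum_{j\in\Z}2^{\alpha j}\bigl(\varphi_{i,j}(x)-\varphi_{i,j}(o)\bigr).
\]
The maximum is over $j$-centers, and is zero if there are none. The value $\varphi_{i,j}(x)$ only involves centers with $\rho(x,c)<2^j$. Moreover
\begin{equation}\label{eq:lip}
|\varphi_{i,j}(u)-\varphi_{i,j}(v)|\leq1\wedge2^{-j}\rho(u,v).
\end{equation}
Summing over $j$ shows that $P=(P_1,\dots,P_m)$ is well defined and satisfies (i), for every outcome. For (ii) we need an anti-concentration bound.

\begin{lemma}\label{lem:anti}
Let $u$ be a $j$-center and $L:=2^j/\omega(u)$. For every interval $I$ of length $4L^{-\alpha}$,
\[
\Prob\bigl(\varphi_{i,j}(u)\in I\bigr)\leq C_1L^{-\alpha/6}.
\]
\end{lemma}

\begin{proof}
We drop the indices $i,j$. Let $\mathcal C$ be the set of centers with $\delta_c:=2^{-j}\rho(u,c)<1$. It contains $u$, so $\varphi(u)=\max_{c\in\mathcal C}(\xi_c-\delta_c)$. By \eqref{eq:count}, at most $C_0\Lambda^{6D/\alpha}$ elements of $\mathcal C$ have $\lambda_c\leq\Lambda$. Therefore
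\begin{equation}\label{eq:sums}
\sum_{c\in\mathcal C}\lambda_c2^{-\lambda_c}+\sum_{c\in\mathcal C}\lambda_ce^{-\sqrt{\lambda_c}}\leq C .
\end{equation}
Let $F_c$ be the distribution function of $\xi_c$. Considering $y\leq1/2$ and $y>1/2$ separately, we find
\[
F_c'(y)\leq2\lambda_c\bigl(1-F_c(y)\bigr)+2\lambda_c2^{-\lambda_c}.
\]
The density of $\varphi(u)$ at $y\in(0,1)$ is $\sum_cF_c'(y+\delta_c)\prod_{c'\neq c}F_{c'}(y+\delta_{c'})$. By \eqref{eq:sums}, it is at most
\[
C+2\sum_{c\in\mathcal C}\lambda_c\,\pi_c,
\qquad\text{where}\quad
\pi_c:=\bigl(1-F_c(y+\delta_c)\bigr)\prod_{c'\neq c}F_{c'}(y+\delta_{c'}).
\]
The number $\pi_c$ is the probability that $c$ is the only center with $\xi_c-\delta_c>y$. Hence $\sum_c\pi_c\leq1$, and the centers with $\lambda_c\leq y^{-2}$ contribute at most $2y^{-2}$. For the other centers, $\pi_c\leq e^{-\lambda_cy}\leq e^{-\sqrt{\lambda_c}}$, and \eqref{eq:sums} applies again. The density is thus at most $Cy^{-2}$.

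Set $y_0:=L^{-\alpha/3}$. Since $\varphi(u)\geq\xi_u$, we have $\Prob(\varphi(u)\leq y_0)\leq\lambda_uy_0=L^{-\alpha/6}$. It follows that $\Prob(\varphi(u)\in I)\leq L^{-\alpha/6}+4CL^{-\alpha}y_0^{-2}\leq C_1L^{-\alpha/6}$.
\end{proof}

We use the Lov\'asz local lemma in the following form~\cite[Lemma~5.1.1]{AS}. Let $(B_e)$ be finitely many events, each determined by a subset of a family of independent variables. Write $e'\sim e$ if $e'\neq e$ and the two subsets meet. If there are $x_e\in(0,1)$ with $\Prob(B_e)\leq x_e\prod_{e'\sim e}(1-x_{e'})$ for all $e$, then with positive probability no $B_e$ occurs.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $L_0:=2^{k_0}$, where $k_0\geq6$ is a large integer depending only on $C_0,D,\alpha$. Consider the pairs $e=\{u,v\}$, labeled so that $s:=\omega(u)\leq\omega(v)$, with $\rho(u,v)\geq L_0s$. Define integers $a$ and $k\geq k_0$ by
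\[
2^a\leq s<2^{a+1},\qquad 2^k\leq\rho(u,v)/s<2^{k+1}.
\]
Then $2^{a+k}\leq\rho(u,v)<2^{a+k+2}$. We call $k$ the \emph{level} of $e$, and set $J_e:=\{a-k,\dots,a+3k\}$.

\emph{Bad events.} By \eqref{eq:lip} and $\alpha\leq1/2$, the scales outside $J_e$ contribute to $|P_i(u)-P_i(v)|$ at most
\[
\sum_{j<a-k}2^{\alpha j}+\sum_{j>a+3k}2^{\alpha j}\,2^{a+k+2-j}
\leq C2^{\alpha a}\bigl(2^{-\alpha k}+2^{-k/2}\bigr)\leq s^\alpha,
\]
for $k_0$ large. Let $B_e$ be the event that
\begin{equation}\label{eq:bad}
\Bigl|\sum_{j\in J_e}2^{\alpha j}\bigl(\varphi_{i,j}(u)-\varphi_{i,j}(v)\bigr)\Bigr|\leq2s^\alpha
\quad\text{for all }i\leq m .
\end{equation}
If $B_e$ does not occur, then (ii) holds for $e$.

\emph{Probabilities.} Let $j_*:=a+k-1\in J_e$. Then $u$ is a $j_*$-center, $L:=2^{j_*}/s\geq2^{k-2}$, and $\rho(u,v)\geq2\cdot2^{j_*}$. The variables $\xi_{i,j_*,c}$ with $\rho(u,c)<2^{j_*}$ determine $\varphi_{i,j_*}(u)$, and affect no other term of \eqref{eq:bad}. Condition on all the remaining variables. Then \eqref{eq:bad} confines each of the $m$ independent variables $\varphi_{i,j_*}(u)$ to an interval of length $4L^{-\alpha}$. By Lemma~\ref{lem:anti}, for $k_0$ large,
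\begin{equation}\label{eq:proba}
\Prob(B_e)\leq\bigl(C_12^{-\alpha(k-2)/6}\bigr)^m\leq2^{-\alpha km/7}\leq2^{-13Dk}.
\end{equation}

\emph{Dependencies.} The event $B_e$ is determined by the $\xi_{i,j,c}$ with $j\in J_e$ and $c$ at distance less than $2^j$ from an endpoint of $e$. Let $e'\sim e$ have parameters $a',k'$. There are $j\in J_e\cap J_{e'}$ and an endpoint $w$ of $e$ at distance less than $2^{j+1}$ from an endpoint of $e'$. Since $j\in J_{e'}$, we have $j-3k'\leq a'\leq j+k'$. Both endpoints of $e'$ thus have weight at least $2^{j-3k'}$, and their distance to $w$ is at most
\[
2^{j+1}+2^{a'+k'+2}\leq2^{j+2k'+3}.
\]
Given $j$, $w$ and $k'$, \eqref{eq:count} leaves at most $C_0^22^{(10k'+6)D}\leq2^{11Dk'}$ possibilities for $e'$, for $k_0$ large. There are $2(4k+1)\leq10k$ choices of $(j,w)$. So $e$ has at most $10k\,2^{11Dk'}$ neighbors of level $k'$.

\emph{Conclusion.} Set $x_e:=2^{-12Dk}$. Using $1-x\geq e^{-2x}$ on $[0,1/2]$, $D\geq1$ and $k_0\geq6$, we get
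\[
\prod_{e'\sim e}(1-x_{e'})\geq\exp\Bigl(-20k\sum_{k'\geq k_0}2^{-Dk'}\Bigr)\geq\exp\bigl(-40k2^{-k_0}\bigr)\geq2^{-Dk}.
\]
By \eqref{eq:proba}, the local lemma applies. Some outcome avoids all the events $B_e$.
\end{proof}

\subsection{Conformal Growth and Regular Maps}\label{app:regular}

We need a discrete model of $\Hy^N$. For $w=(t,p)\in\Hy^N$, let $\widehat w:=(e^t,p)\in\R^N$. Set
\[
W_N:=\{(j\log2,\,2^jz)\mid j\in\Z,\ z\in\Z^{N-1}\}.
\]
For every $\zeta\in\R^N$ and $0<s\leq R$,
\begin{equation}\label{eq:W}
\#\{w=(t,p)\in W_N\mid|\widehat w-\zeta|\leq R,\ e^t\geq s\}\leq C(R/s)^{N-1}.
\end{equation}
Indeed, a height $2^j\in[s,R]$ contributes at most $(CR/2^j)^{N-1}$ points, and these terms form a geometric series. At most two heights $2^j>R$ contribute, with at most $C$ points each.

Every point of $\Hy^N$ is at bounded distance from $W_N$. A regular map $V\to\Hy^N$ may thus be assumed to take values in $W_N$. Writing it as $F(v)=(t(v),p(v))$, \eqref{eq:hyp} gives
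\begin{equation}\label{eq:adjacent}
|t(u)-t(v)|\leq C,\qquad|\widehat{F(u)}-\widehat{F(v)}|\leq Ce^{t(u)}\qquad\text{for adjacent }u,v .
\end{equation}

We also record two properties of a function $\omega$ whose logarithm is $K$-Lipschitz. Both follow by integration along paths:
\begin{align}
&\dd_M(x,y)\leq1\ \Rightarrow\ \omega(y)\leq e^K\omega(x)\ \text{ and }\ \dd_\omega(x,y)\leq e^K\omega(x),\label{eq:local}\\
&|\omega(x)-\omega(y)|\leq K\dd_\omega(x,y)\quad\text{for all }x,y\in M.\label{eq:omegalip}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Assume \eqref{eq:growth}. We first check that $(V,\dd_\omega,\omega)$ satisfies \eqref{eq:count}. Let $A\subset V$ be a nonempty finite subset of a $\dd_\omega$-ball of radius $R$, on which $\omega\geq s$, where $s\leq R$. Let $U$ be the union of the disjoint $g$-balls $\ball(v,r_0/3)$, $v\in A$. Let $x_0$ minimize $\omega$ on $U$. By \eqref{eq:local}, $\omega(x_0)\geq e^{-K}s$, and every $v\in A$ satisfies
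\[
\dd_\omega(x_0,v)\leq e^K\omega(x_0)+2R\leq C(R/s)\,\omega(x_0).
\]
By \eqref{eq:omegalip}, $\omega(v)\leq C(R/s)\omega(x_0)$ as well. Using \eqref{eq:local} again, all of $U$ is within $\dd_\omega$-distance $C(R/s)\omega(x_0)$ of $x_0$. So \eqref{eq:growth} at $x_0$ gives $c\,\#A\leq\vol_g(U)\leq C(R/s)^D$.

Now let $S$ be the map of Corollary~\ref{cor:S}, with $\alpha=1/2$. For adjacent $u,v$, \eqref{eq:local} and Theorem~\ref{thm:weighted}(i) give $|P(u)-P(v)|\leq C\omega(u)^{\alpha}$. By \eqref{eq:hyp}, $S(u)$ and $S(v)$ are at bounded distance. Hence $S$ is regular, with values in $\Hy^{m+1}$ for $m=\lceil182D\rceil$.

Conversely, let $F:V\to W_N$ be regular. Define
\[
\omega:=\exp\Bigl(\sum_v\chi_v\,t(v)\Bigr),\qquad Z:=\sum_v\chi_v\,\widehat{F(v)} .
\]
By \eqref{eq:adjacent} and $\sum_v\chi_v=1$, the function $\log\omega$ is Lipschitz and $|\nabla Z|\leq C\omega$. In particular $|Z(x)-Z(y)|\leq C\dd_\omega(x,y)$. For the same reason, $\dd_M(y,v)\leq r_0$ implies
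\[
e^{t(v)}\geq c\,\omega(y),\qquad|Z(y)-\widehat{F(v)}|\leq C\omega(y).
\]
Let $y$ belong to the set in \eqref{eq:growth}, and let $v\in V$ be within distance $r_0$ of $y$. By \eqref{eq:omegalip}, $\omega(x)\leq\omega(y)\leq CL\omega(x)$. Hence $e^{t(v)}\geq c\,\omega(x)$ and $|\widehat{F(v)}-Z(x)|\leq CL\omega(x)$. By \eqref{eq:W}, and because $F$ has bounded fibers, there are at most $CL^{N-1}$ such points $v$. The balls $\ball(v,r_0)$ around them cover the set in \eqref{eq:growth}, which proves that inequality with $D=N-1$.
\end{proof}

\section{Proofs of Section~\ref{sec:tubed}}

\subsection{Construction of the Embedding}\label{app:realize}

The second and third steps below adapt the colored charts and the Nash correction of~\cite{Petrunin} to curved targets.

\begin{proof}[Proof of Proposition~\ref{prp:realize}]
We treat both cases together. Let $F=(F_1,\dots,F_\nu):V\to(W_N)^\nu$ be regular. Here $\nu=1$ in the \emph{hyperbolic case}, and $N=2$ in the \emph{product case}. Write $t_i(v)$ for the first coordinate of $F_i(v)$. Each $F_i$ satisfies \eqref{eq:adjacent}.

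\emph{Step 1: a short map.} Endow $W_N$ with the distance $|\widehat w-\widehat w'|$ and the weight $e^t$. By \eqref{eq:W}, it satisfies \eqref{eq:count} with $D=N-1$. For $\alpha\in(0,1/2]$, let $P:W_N\to\R^m$ and $S$ be given by Theorem~\ref{thm:weighted} and Corollary~\ref{cor:S}. Note that $m\leq92(N-1)/\alpha$. Set
\[
h_i:=\sum_v\chi_v\,t_i(v),\qquad q_i:=\sum_v\chi_v\,P(F_i(v)).
\]
By \eqref{eq:adjacent} and Theorem~\ref{thm:weighted}(i), for $\dd_M(x,v)\leq r_0$ and each $k\geq1$,
\begin{equation}\label{eq:smooth}
\begin{aligned}
|h_i(x)-t_i(v)|+|\nabla^kh_i(x)|&\leq C_k,\\
|q_i(x)-P(F_i(v))|+|\nabla^kq_i(x)|&\leq C_{k,\alpha}\,e^{\alpha h_i(x)},
\end{aligned}
\end{equation}
where $C_k$ does not depend on $\alpha$. For $\ve>0$, define
\[
\Phi:=
\begin{cases}
(\alpha h_1,\ \ve q_1):M\to\Hy^{m+1}&\text{in the hyperbolic case},\\[2pt]
\bigl((\alpha h_i,\ \ve q_{i,l})\bigr)_{i\leq\nu,\,l\leq m}:M\to(\Hy^2)^{\nu m}&\text{in the product case}.
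\end{cases}
\]
In both cases,
\[
\mathsf g_\Phi\leq\sum_{i\leq\nu}\bigl(m\alpha^2\,\dd h_i^2+\ve^2e^{-2\alpha h_i}|\dd q_i|^2\bigr)\leq(C\alpha+C_\alpha\ve^2)\,g,
\]
with $C$ independent of $\alpha$. Fix $\alpha$, and then $\ve$, so that $\mathsf g_\Phi\leq g/8$. From now on constants may depend on $\alpha$ and $\ve$.

Say that distinct points $u,v\in V$ are \emph{in conflict} if $|uv|_\Phi\leq2$. In that case, \eqref{eq:hyp} and \eqref{eq:smooth} show that $S(F_i(u))$ and $S(F_i(v))$ are at bounded distance, for every $i$. Given $v$, Corollary~\ref{cor:S} then leaves boundedly many values for $F(u)$, hence boundedly many points $u$. The conflict graph has bounded degree. So we can partition $V$ into finitely many color classes $V_1,\dots,V_Q$, none of which contains a conflict.

\emph{Step 2: a positive spherical distortion radius.} Let $\sigma:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Identify each $T_vM$ isometrically with $\R^n$. Define $\Psi=(\Psi_1,\dots,\Psi_Q)$ by
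\[
\Psi_\kappa(x):=\sum_{v\in V_\kappa}\sigma\bigl(\dd_M(x,v)/r_0\bigr)\,\bigl(1,\exp_v^{-1}x\bigr)\in\R^{1+n}.
\]
As $\Phi$ is $1$-Lipschitz, distinct points of one color are more than $2$ apart in $M$. The terms of each sum thus have disjoint supports, and $\Psi$ is bounded and uniformly smooth. We claim that
\begin{equation}\label{eq:separate}
|xy|_\Phi\leq1\ \text{ and }\ |\Psi(x)-\Psi(y)|\leq\tfrac12\quad\Rightarrow\quad\dd_M(x,y)\leq C|\Psi(x)-\Psi(y)| .
\end{equation}
Pick $v\in V_\kappa$ with $\dd_M(x,v)\leq r_0$, so that $\Psi_\kappa(x)=(1,\exp_v^{-1}x)$. Then $\Psi_\kappa(y)\neq0$. Hence $\Psi_\kappa(y)=\sigma'\cdot(1,\exp_{v'}^{-1}y)$ for some $\sigma'\in(0,1]$ and some $v'\in V_\kappa$ with $\dd_M(y,v')\leq2r_0$. Since $|vv'|_\Phi\leq1+3r_0\leq2$, we must have $v'=v$. Therefore
\[
|\exp_v^{-1}x-\exp_v^{-1}y|\leq|\exp_v^{-1}x-\sigma'\exp_v^{-1}y|+2r_0(1-\sigma')\leq2|\Psi(x)-\Psi(y)|,
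\]
which proves \eqref{eq:separate}.

For $\eta>0$, we append $\Psi$ to $\Phi$ as follows.
\begin{itemize}
\item[--] In the hyperbolic case, write $t:=\alpha h_1$ and set $f_0:=(t,\ \ve q_1,\ \eta e^{t}\Psi)$, with values in a larger hyperbolic space. Then $\mathsf g_{f_0}=\mathsf g_\Phi+\eta^2|\dd\Psi+\Psi\,\dd t|^2$.
\item[--] In the product case, set $f_0:=(\Phi,\eta\Psi)$. Here each real coordinate $y$ is regarded as the point $(y,0)$ of a geodesic in a new factor $\Hy^2$. Then $\mathsf g_{f_0}=\mathsf g_\Phi+\eta^2|\dd\Psi|^2$.
\end{itemize}
Fix $\eta$ so that $\mathsf g_{f_0}\leq g/4$. Let $\ell:=|xy|_{f_0}\leq1$. Forgetting the new coordinates is $1$-Lipschitz, so $|xy|_\Phi\leq\ell$. Also $|\Psi(x)-\Psi(y)|\leq C\ell$. This is clear in the product case. In the hyperbolic case it follows from the boundedness of $\Psi$ and from \eqref{eq:hyp}, which gives
\[
|t(x)-t(y)|\leq\ell,\qquad\eta\,\bigl|\Psi(x)-e^{t(y)-t(x)}\Psi(y)\bigr|\leq3\ell .
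\]
By \eqref{eq:separate}, there is $\ell_0>0$ such that $|xy|_{f_0}\leq\ell_0$ implies $\dd_M(x,y)\leq C|xy|_{f_0}$. By Proposition~\ref{prp:sdr}(ii),
\begin{equation}\label{eq:positive}
\sdr_\delta(f_0)>0\qquad\text{for every }\delta>0 .
\end{equation}

\emph{Step 3: the isometric correction.} Set $g':=g-\mathsf g_{f_0}-\dd t^2$ in the hyperbolic case, and $g':=g-\mathsf g_{f_0}$ in the product case. Since $\dd t^2\leq\mathsf g_\Phi\leq g/8$, we have $g/2\leq g'\leq g$. By \eqref{eq:smooth}, each covariant derivative of $g'$ is bounded. Theorem~\ref{thm:nash} and the remark after it provide a uniformly smooth map $G$ with $\mathsf g_G=g'$ and $|G|\equiv1$. Define
\[
f:=(f_0,\ e^tG)\ \text{ in the hyperbolic case},\qquad f:=(f_0,\ G)\ \text{ in the product case}.
\]
In the hyperbolic case, $\langle G,\dd G\rangle=0$, so the new coordinates contribute $|\dd G+G\,\dd t|^2=g'+\dd t^2$. In the product case they contribute $g'$. In both cases $\mathsf g_f=g$.

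In each hyperbolic factor, the acceleration of a curve $(t,p)$ has the components
\[
t''+e^{-2t}|p'|^2\qquad\text{and}\qquad e^{-t}(p''-2t'p')
\]
in an orthonormal frame. Along the image by $f$ of a unit-speed geodesic of $M$, we have $|t'|+|t''|\leq C$ and $|p'|+|p''|\leq Ce^t$ in every factor. This follows from \eqref{eq:smooth} and from the bounds on $\Psi$, $G$ and their derivatives. Hence $R_\ell(f)>0$.

Finally, forgetting the last coordinates is $1$-Lipschitz, so $|xy|_f\geq|xy|_{f_0}$. By Proposition~\ref{prp:sdr}(i) and \eqref{eq:positive}, $\sdr_\delta(f)>0$ for every $\delta>0$. Theorem~\ref{thm:reach}(ii), with $\delta=R_\ell(f)\wedge1$, gives $\rch(f)>0$.
\end{proof}

\subsection{Examples}\label{app:examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(a) By~\cite[Theorem~1.1]{BS}, a geodesic Gromov hyperbolic space with bounded growth at some scale is roughly similar to a convex subset of some $\Hy^N$. Bounded geometry implies this growth condition. The rough similarity is a quasi-isometric embedding, so it is regular on $V$.

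(b) Let $\omega:=e^h$, and let $E$ be the set in \eqref{eq:growth}. Then
\[
\omega(x)^n\vol_g(E)\leq\vol_{\omega^2g}(E)\leq C\bigl(L\omega(x)\bigr)^n,
\]
so \eqref{eq:growth} holds with $D=n$.

(c) If $M$ is compact, take $\omega\equiv1$. Otherwise, Koebe's uniformization theorem for planar Riemann surfaces gives an injective holomorphic map $\phi:M\to\mathbb C$. Write $\mathsf g_\phi=e^{2h}g$. A ball of radius $R$ of this metric is mapped injectively into a disc of radius $R$, so its area is at most $\pi R^2$. By (b), it remains to see that $h$ is Lipschitz.

Around each $x\in M$ there is a holomorphic embedding $\psi$ of the unit disc with $\psi(0)=x$ and $\psi^*g=e^{2u}|\dd z|^2$, where $|u(0)|+|\nabla u(0)|\leq C$. To obtain it, solve $\Delta_gw=K_g$ on $\ball(x,r_0)$ with zero boundary values, where $K_g$ is the Gauss curvature. Schauder estimates bound $w$ and its derivatives uniformly, and we take a normal chart of uniform radius for the flat metric $e^{2w}g$. The function $\phi\circ\psi$ is univalent, so Bieberbach's inequality gives $|(\phi\circ\psi)''(0)|\leq4|(\phi\circ\psi)'(0)|$. Since $h\circ\psi=\log|(\phi\circ\psi)'|-u$, we get $|\nabla h(x)|\leq C$.
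\end{proof}

\subsection{Products of Trees}\label{app:product}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Corollary~\ref{cor:necessary} and Proposition~\ref{prp:realize}, statement (i) holds if and only if $V$ has a regular map into some $(\Hy^2)^N$.

Assume (ii). Root each tree, and let $\Delta\geq2$ bound the number of children of a vertex. A vertex of depth $j$ has an address $(a_1,\dots,a_j)\in\{0,\dots,\Delta-1\}^j$. Send it to the point $\bigl(-j\log\Delta,\ \sum_{i\leq j}a_i\Delta^{-i}\bigr)$ of $\Hy^2$. By \eqref{eq:hyp}, adjacent vertices have images at bounded distance, and distinct vertices have images at distance at least $c$. The product of these maps is regular on $V$.

Conversely, suppose that $V$ has a regular map into $(\Hy^2)^N$. Buyalo, Dranishnikov and Schroeder~\cite{BDS} proved that a hyperbolic group whose boundary has dimension $k$ embeds quasi-isometrically in a product of $k+1$ binary trees. Applied to a surface group, this embeds $\Hy^2$ quasi-isometrically in $T\times T$, where $T$ is the rooted binary tree. We obtain a map $V\to T^{2N}$ with bounded fibers. Each of its coordinates moves by at most some integer $\ell\geq1$ along an edge of $\Gamma$.

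Let $T'$ be the tree on the vertices of $T$ whose depth is a multiple of $\ell$, each joined to its $\ell$-th ancestor. It has bounded degree. Send a vertex of $T$ with depth in $[j\ell,(j+1)\ell)$ to its ancestor of depth $(j-1)\ell$, or to the root if $j=0$. This map has bounded fibers. If two vertices are at distance at most $\ell$, and the deeper one has depth at least $j\ell$, then they have a common ancestor of depth at least $(j-1)\ell$. Their images are therefore equal or adjacent in $T'$.

This yields a map $V\to(T')^{2N}$ whose coordinates move by at most $1$ along edges, and whose fibers have at most $2^b$ points for some $b$. Label the points of each fiber by distinct elements of $\{0,1\}^b$, and use these labels as $b$ further coordinates, each valued in the tree with one edge. The resulting map is injective, and it sends the edges of $\Gamma$ to edges of the strong product.
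\end{proof}

\end{document}
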